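# On the lasting memory of initial velocities in pair dispersion in chaotic channel flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic flows are used to mix liquids in small channels, and mixing is expected to erase the past. Yet Afik and Steinberg found that pairs of tracers in such a flow separate ballistically, remembering their initial relative velocity for several seconds. Their description is a short-time expansion, which cannot tell when the memory ends. Here we prove that it has no finite lifetime, for a broad class of smooth three-dimensional random flows in tubes with no-slip walls and a generic mean flow. The correlation of the relative velocity with its initial value decays only as $1/t$. A fraction of order $1/t$ of the pairs has separated ballistically at time $t$, and these pairs determine every moment of the separation above the second. The second moment grows as $t\ln t$. All the amplitudes follow explicitly from the mean velocity field, whatever the strength of the fluctuations.

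---

Anyone who has rinsed syrup out of a hose knows that the last of it takes the longest. However vigorous the flow in the middle, the liquid at the wall is at rest. The same holds in a microfluidic channel stirred by elastic turbulence [1], where no fluid element is ever far from a wall.

The simplest measure of stirring is the separation $\mathbf R(t)$ of two tracers, whose relative velocity we denote by $\mathbf u(t)$. In a smooth chaotic flow it is commonly expected to grow exponentially [2]. Afik and Steinberg [3] tracked pairs in a curvilinear microchannel and saw no such growth. Their data followed

$$
\langle|\mathbf R(t)-\mathbf R_0|^2\rangle=\langle u_0^2\rangle\,t^2+\langle\mathbf u_0\cdot\dot{\mathbf u}_0\rangle\,t^3+O(t^4),\tag{1}
$$

and stayed near the ballistic term for longer than this expansion can justify. They concluded that the memory of the initial relative velocity $\mathbf u_0$ governs the dispersion over long times and distances.

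Later simulations recovered exponential growth for infinitesimal separations in a flow without walls [4]. The effects of initial velocities and of mean shear have been studied over finite times in inertial turbulence [5,6]. For single tracers, walls are known to cause anomalous spreading, with a variance growing as $t\ln t$ in a steady twisted pipe [7] and as $t^{3/2}$ in a temporally irregular flow [8]. These works, reviewed in Supplementary Note 2, leave open what finally becomes of the memory of a pair and of its ballistic separation.

In this letter we answer both questions for random flows with a finite correlation time. We assume neither a linear velocity field nor Gaussian or weak fluctuations. The deciding feature turns out to be the mean secondary flow, which was prominent in the experiment [3, Supplementary Fig. 2].

## Results

### Specifying the flows and the pairs

The tube $D\subset\mathbb R^3$ is connected, has a smooth wall, and may be curved. It is periodic with period $L$ along a unit vector $\mathbf e$, and bounded across it. Let $\Omega$ be one period with its ends identified, $|\Omega|$ its volume and $W$ its wall. Compact subsets of $\Omega$ do not touch $W$. Our first two assumptions on the velocity $\mathbf v(x,t)$ are as follows.

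**(A1) A smooth renewing flow.** The field is divergence-free, vanishes on the wall and is piecewise continuous in time. It is bounded, together with its first three spatial derivatives, by a non-random constant. Its restrictions to the time intervals $[n,n+1)$ are independent and identically distributed, as in Ref. [9]. Its statistics are $L$-periodic. Either each realisation is $L$-periodic, or the field is independent in regions more than a fixed distance apart. The mean field $\bar{\mathbf v}(x)$ is steady, with volume average $U\mathbf e$, where $U>0$.

**(A2) A stirred interior.** The position at time $n$, modulo $L$, of a tracer released at $x$ has a probability density $p_n(x,\cdot)$. For every compact $K\subset\Omega$, $p_1$ is bounded on $K\times\Omega$, and some $p_n$ has a positive lower bound on $K\times K$.

Pairs are collected in a bin of initial separations, as in Ref. [3]. Their initial positions are independent of the flow and uniform subject to $\big||x_2-x_1|-R_0\big|\le\Delta$. We write $\rho(x_1,x_2)$ for this density, normalised with $x_1$ in one period and $x_2\in D$. Brackets denote the average over the pairs and the flow.

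### Reading the trapping time from the mean flow

Let $y$ be the distance of a tracer from the wall and $s\in W$ the nearest wall point. No-slip and incompressibility give the standard expansion (compare Refs. [10,11])

$$
\dot s=y\,\tilde{\mathbf b}(s,t)+O(y^2),\qquad \dot y=-\tfrac12y^2\,\nabla\!\cdot\tilde{\mathbf b}(s,t)+O(y^3).\tag{2}
$$

Here $\tilde{\mathbf b}=\partial_y\mathbf v|_{y=0}$ is the wall shear, and the divergence is taken along the wall.

Let $\mathbf b=\partial_y\bar{\mathbf v}|_{y=0}$ be the mean wall shear, and let $s_\theta$ solve $ds_\theta/d\theta=\mathbf b(s_\theta)$ with $s_0=s$. Define

$$
J_\theta(s)=\exp\int_0^\theta\nabla\!\cdot\mathbf b(s_{\theta'})\,d\theta',\qquad I(s)=\int_0^\infty J_\theta(s)^{1/2}\,d\theta .\tag{3}
$$

With $\mathbf b$ in place of $\tilde{\mathbf b}$ and without the remainders, Eq. (2) carries $(s,y)$ to $(s_\theta,yJ_\theta^{-1/2})$ in the time $y^{-1}\int_0^\theta J^{1/2}$. Thus $I(s)/y$ is the time that the mean flow needs to lift the tracer off the wall.

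**(A3) A non-degenerate mean flow.** For every $s\in W$ there is a $\theta$, of either sign, with $J_\theta(s)<1$.

In words, no mean near-wall trajectory has a highest point. This fails for a parallel mean flow, where $J\equiv1$, but it holds for an open and dense set of fields $\mathbf b$. Supplementary Note 1 proves this, and constructs flows obeying (A1) and (A2) with any prescribed smooth mean field.

The amplitudes we need are

$$
\begin{aligned}
A&=\frac1{|\Omega|}\int_W I(s)\,ds,\qquad A_0(R_0)=\int_W I(s)\int_D\rho(s,x)\,dx\,ds,\\
M(R_0)&=2U\int_W I(s)\int_D\rho(s,x)\,\mathbf e\cdot\bar{\mathbf v}(x)\,dx\,ds .
\end{aligned}\tag{4}
$$

### Establishing the long-time statistics

**Theorem.** *Assume (A1)–(A3) and fix the bin of initial separations. The amplitudes (4) are finite, and the following hold as $t\to\infty$.*

*(i) The memory of the initial relative velocity obeys*

$$
t\,\langle\mathbf u_0\cdot\mathbf u(t)\rangle\to M(R_0).\tag{5}
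$$

*(ii) The relative pair dispersion obeys*

$$
\langle|\mathbf R(t)-\mathbf R_0|^2\rangle\sim4AU^2\,t\ln t .\tag{6}
$$

*(iii) For $0<\zeta<1$, the probability of ballistic separation obeys*

$$
t\,\mathrm{Prob}\{|\mathbf R(t)|>\zeta Ut\}\to\frac{2A_0(R_0)}{\zeta}+\frac{2A(1-\zeta)}{\zeta^2},\tag{7}
$$

*and the limit is zero for $\zeta>1$. For every $\gamma>2$,*

$$
\langle|\mathbf R(t)|^\gamma\rangle\sim\frac{2\gamma}{\gamma-1}\Big[A_0(R_0)+\frac{A}{\gamma-2}\Big]U^\gamma t^{\gamma-1}.\tag{8}
$$

The proof is given in the Methods section. If the mean axial velocity is positive, then $M>0$. Equation (5) then gives $\langle\mathbf u_0\cdot(\mathbf R(t)-\mathbf R_0)\rangle\sim M\ln t$, so the integral memory time of the relative velocity is infinite.

The memory is carried by pairs with one member initially within $I(s)/t$ of the wall. That member is still almost at rest at time $t$, so the relative velocity is that of its partner, both initially and at time $t$. These pairs produce the jump of Eq. (7) at $\zeta=1$: a fraction $2A_0/t$ of all pairs has separated at the full speed $U$ since the start. The second term of Eq. (7) counts pairs with a member trapped later.

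For a narrow bin and small $R_0$, Eq. (4) reduces to an average over a half sphere:

$$
A_0\simeq\frac A2,\qquad M\simeq\frac{UR_0}{2|\Omega|}\int_W I\,\mathbf e\cdot\mathbf b\,ds .
$$

Since $\langle u_0^2\rangle\propto R_0^2$, the normalised tail $M/\langle u_0^2\rangle$ grows as the initial separation decreases.

### Evaluating the amplitudes for two mean vortices

The mean flow in Ref. [3] contains two helical vortices. The simplest analogue is a circular pipe of radius $a$ with $\mathbf b=b_\parallel\mathbf e+b_\perp\sin\varphi\,\mathbf e_\varphi$, where $\varphi$ is the azimuth and $b_\perp>0$. Assumption (A3) holds. For $0<\varphi<\pi$ one finds $J_\theta=\sin\varphi_\theta/\sin\varphi$, and hence

$$
I=\frac{a}{b_\perp\sqrt{\sin\varphi}}\int_\varphi^\pi\frac{d\varphi'}{\sqrt{\sin\varphi'}},\qquad
A=\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}\,\frac1{b_\perp}\approx\frac{8.75}{b_\perp}.
$$

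The relative pair dispersion is therefore asymptotically about $35\,(U^2/b_\perp)\,t\ln t$. For close pairs and a parabolic axial profile, $M\simeq2AU^2R_0/a$.

## Discussion

Afik and Steinberg established the memory of initial velocities and ballistic separation over a finite window of time. The theorem extends both to arbitrarily long times and specifies the form in which they survive. The $t^2$ law for the second moment eventually gives way to Eq. (6). Ballistic pairs remain, and they set all higher moments, with amplitudes that still depend on the initial separation.

The theorem also limits the usual picture of random flows near walls. That picture treats the wall-normal motion as a diffusion, and gives a trapped fraction of order $t^{-1/2}$ and a variance of order $t^{3/2}$ [8,10,12]. By Eq. (2), fluctuations need a time of order $y^{-2}$ to free a tracer, whereas a mean secondary flow needs only $y^{-1}$. Under (A3) the secondary flow therefore prevails in the end, however weak it is.

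These are results for a class of model flows, and they have not been tested against data. The renewal in (A1) idealises the decorrelation of elastic turbulence, and our wall is smooth, whereas the channel of Ref. [3] has corners. We take $t\to\infty$ at fixed $R_0$, so we do not describe the intermediate times of that experiment or exclude an exponential transient for very close pairs. For real tracers we expect a cut-off when $I/t$ becomes comparable to their radius or to their Brownian displacement. Within these limits, a test would need no fitting: a measured mean field fixes Eq. (4), and pairs followed through many periods of the tube give Eqs. (5)–(8).

## Methods

### Methods summary

We first cut the trajectory of one tracer into cycles and find the probability of a long cycle. The main step is to view a long stay at the wall from its midpoint, from which (A3) provides a way out either forwards or backwards in time. Renewal theory then gives Eq. (5). Finally, incompressibility decouples the two tracers, which gives Eqs. (6)–(8).

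Let $\mu$ be the normalised volume on $\Omega$, $\mu(f)$ the integral of $f$, and $P$ the one-step transition operator. We write $\mathbb E_x$ and $\mathbb E_\mu$ for single-tracer expectations. The constants $C,c>0$ may change from line to line. We have $|\mathbf v|\le Cy$, and by Eq. (2) the inverse height $z=1/y$ changes at a bounded rate. One step therefore takes any compact $K$ into a compact $K'$.

Volume preservation and the periodic statistics imply that $\mu P=\mu$. They also imply that the adjoint of $P$ in $L^2(\mu)$ describes the time-reversed flow, whose mean wall shear is $-\mathbf b$. Superscripts $\pm$ denote the two directions of time, so that $I^+=I$. Statements about the reversed motion hold for almost every starting point, which is all we use.

### Regeneration in the bulk

Fix a closed ball $B\subset\Omega$. Replacing the time unit by a multiple preserves the assumptions, so we may suppose that $p_1\ge c$ on $B\times B$. Then

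$$P=Q+\alpha\otimes\nu,$$

where $\nu$ is the uniform law on $B$, $\alpha$ is a positive multiple of $1_B$, and $Q\ge0$.

Following Nummelin [13], we mark the end of a step as a *regeneration* with probability equal to the share of $\alpha\otimes\nu$ in the density of that step. At a regeneration the tracer has law $\nu$, independently of its history before the last step. Let $\tau\ge1$ be the first regeneration time, and set

$$
q_n^+(x)=Q^n1(x)=\mathrm{Prob}_x\{\tau>n\},\quad q_n^-=Q^{*n}1,\quad g(n)=\nu(q_n^+),\quad G(n)=\mu(q_n^\pm).
$$

The kernel $\alpha\otimes\nu$ is symmetric, so $q_n^-$ has the same meaning for the reversed motion.

Put $m=1/\mu(\alpha)$. Iterating $\mu=\mu Q+\nu/m$ gives $\mu=\mu Q^n+m^{-1}\sum_{k<n}\nu Q^k$, so $g$ is summable. For a compact $K\supset B$, (A2) and decomposition at the last regeneration give, for some $j$,

$$c\,\mu|_K\le\nu P^j\le\sum_{k\le j}\nu Q^k .$$

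Hence $\int_Kq_n^+d\mu\le C_K\,g(n)$, and so $G(n)\to0$. Using also $q_n^+\le Pq^+_{n-1}$ and the bound on $p_1$, we obtain

$$
\mu=\frac1m\sum_{k\ge0}\nu Q^k,\qquad G(n)=\frac1m\sum_{k\ge n}g(k),\qquad\sup_Kq_n^\pm\le C_K\,g(n-1)\to0 .\tag{9}
$$

The reversed motion has the same $G$, and therefore the same $g$. The mean cycle length is $m$.

### Motion near the wall

**Lemma 1.** *Fix $\Theta,\varepsilon>0$ and release a tracer above $s$ at a sufficiently large inverse height $z$. With probability at least $1-C/z$, uniformly in $s$, the following holds for all $\theta\in[0,\Theta]$. At time $\lceil z\int_0^\theta J^{1/2}\rceil$, the nearest wall point is within $\varepsilon$ of $s_\theta$, and the inverse height is within $\varepsilon z$ of $zJ_\theta^{1/2}$.*

*Proof.* Let $X_k=(s(k),z(k)/z)$. While its second component stays in a fixed compact part of $(0,\infty)$, Eq. (2) gives

$$
X_{k+1}-X_k=z^{-1}\,[V(X_k)+N_k]+O(z^{-2}),\qquad V(s,h)=\big(\mathbf b(s)/h,\ \tfrac12\nabla\!\cdot\mathbf b(s)\big).
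$$

By (A1), $V$ is Lipschitz there and the $N_k$ are bounded martingale differences. There are $O(z)$ steps. By Doob's inequality, $z^{-1}\max_j|\sum_{k<j}N_k|$ exceeds a given small constant with probability $O(1/z)$. Outside this event, Gronwall's inequality keeps $X_k$ close to the integral curve $(s_\theta,J_\theta^{1/2})$ of $V$, and hence inside the compact range. ∎

**Lemma 2.** *One has*

$$
\int_WI^+ds=\int_WI^-ds=2\int_W\min(I^+,I^-)\,ds<\infty .\tag{10}
$$

*Moreover:*

*(a) At the point $(s,y=\eta/n)$, $q_n^\pm$ tends to $1$ if $\eta<I^\pm(s)$, and to $0$ if $\eta>I^\pm(s)$.*

*(b) There is a constant $C_0$ such that $\varepsilon_n=\sup_{y\ge C_0/n}\min(q_n^+,q_n^-)$ tends to $0$.*

*Proof.* We first make (A3) uniform, by an argument familiar from quasi-Anosov systems [14]. By compactness there are $\theta_0,\kappa>0$ such that each $s$ has some $|\theta|\le\theta_0$ with $\ln J_\theta(s)\le-\kappa$. Since $J_{\theta+\theta'}(s)=J_\theta(s)J_{\theta'}(s_\theta)$, the function $\theta\mapsto\ln J_\theta(s)$ can always be lowered by $\kappa$ by moving at most $\theta_0$. Its minimum on $[-\Theta,\Theta]$ is therefore at most $-\kappa\lfloor\Theta/\theta_0\rfloor$, and lies within $\theta_0$ of an endpoint. Its derivative is bounded. We can thus fix $\Theta$ so large that

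$$
\min\big(J_\Theta(s),J_{-\Theta}(s)\big)\le\tfrac1{16}\quad\text{for all }s\in W.\tag{11}
$$

The sets $W^\pm=\{J_{\pm\Theta}\le\frac14\}$ cover $W$. If $J_\Theta(s)\le1$, then $J_{-\Theta}(s_\Theta)\ge1$, and Eq. (11) forces $J_\Theta(s_\Theta)\le\frac1{16}$. A neighbourhood of $s_\Theta$ of fixed radius then lies in $W^+$. In particular $J_{k\Theta}\le4^{-k}$ on $W^+$, so $I^+$ is bounded there. Likewise $I^-$ is bounded on $W^-$. Hence $\min(I^+,I^-)$ is bounded.

The flow $\dot s=y\mathbf b$, $\dot y=-\frac12y^2\nabla\!\cdot\mathbf b$ on $W\times(0,\infty)$ preserves $ds\,dy$, and exists for $-I^-/y<t<I^+/y$. Its time-$\frac12$ map is a bijection from $\{y<I^+\}$ onto $\{y<2\min(I^+,I^-)\}$. This and its time reversal prove Eq. (10).

Now release a random tracer above $W^+$ at a large inverse height $z$. By Lemma 1, except with probability $C/z$, after at most $Cz$ steps it is again above $W^+$, at inverse height at most $2z/3$. Repeat this until it enters $K=\{1/y\le z_1\}$, where $z_1$ is large. The durations and the failure probabilities are both bounded by geometric series. So there is a constant $C_0$ for which

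$$
\text{the tracer reaches }K\text{ within }C_0z/2\text{ steps, except with probability }C/z_1.\tag{12}
$$

For such a tracer with $y\ge C_0/n$, it follows that $q_n^+\le C/z_1+\sup_Kq^+_{\lfloor n/2\rfloor}$. The same bound holds on $K$, and the corresponding bound holds for $q_n^-$ above $W^-$. Let $n\to\infty$, using Eq. (9), and then let $z_1\to\infty$. This proves (b).

If $\eta<I^+(s)$, Lemma 1 keeps the tracer away from $B$ for $n$ steps with probability tending to one. If $\eta>I^+(s)$, then $J_\theta(s)\to0$, because $J^{1/2}$ is integrable and $\ln J$ is Lipschitz. There are then arbitrarily large $\theta$ with $J_\Theta(s_{\theta-\Theta})\le1$, and for these a neighbourhood of $s_\theta$ lies in $W^+$. By Lemma 1, with probability tending to one, the tracer arrives above $W^+$ within $nI^+/\eta+1$ steps, at an inverse height which is an arbitrarily small multiple of $n$. A positive fraction of the $n$ steps remains, so Eqs. (12) and (9) give $q_n^+\to0$. The reversed case is identical. ∎

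### Survival probability

For a bounded function $w$ that is continuous at the points of the wall, write $A[w]=|\Omega|^{-1}\int_WwI\,ds$.

**Lemma 3.** *One has $n\,\mu(wq_n^+)\to A[w]$, and likewise for $q_n^-$ with $I^-$ in place of $I$. Furthermore,*

$$
G(n)\sim\frac An,\qquad g(n)\sim\frac{mA}{n^2},\qquad\sup_Kq_n^\pm=O(n^{-2}),\qquad\int_{y\ge C_0/n}q_n^+q_n^-\,d\mu=o(1/n).\tag{13}
$$

*Proof.* Splitting at the midpoint gives $G(2n)=\mu(q_n^+q_n^-)$. Near the wall, $d\mu=(1+O(y))\,ds\,dy/|\Omega|$. By Lemma 2(a), dominated convergence and Eq. (10), the layer $y<C_0/n$ contributes at most $(A+o(1))/2n$. Outside the layer, $q_n^+q_n^-\le\varepsilon_n(q_n^++q_n^-)$, so the rest contributes at most $2\varepsilon_nG(n)$. Thus

$$
2n\,G(2n)\le A+o(1)+4\varepsilon_n\,nG(n).
$$

Since $\varepsilon_n\to0$, $nG(n)$ is bounded along the powers of two, and by monotonicity of $G$ it is bounded for all $n$. The last estimate in Eq. (13) follows, and so does $\limsup nG(n)\le A$.

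For $w\ge0$, Fatou's lemma and Lemma 2(a) give $\liminf n\,\mu(wq_n^+)\ge A[w]$. Taking $w=1$ shows that $nG(n)\to A$. Applying the lower bound to $\sup|w|\pm w$ then gives the limit for general $w$. Finally, $g$ is monotone, so the monotone density theorem and Eq. (9) give the remaining estimates. ∎

### Memory of the initial velocity

Let $r_j$ be the probability of a regeneration $j$ steps after a given one, with $r_0=1$. We use the scalar case of Gouëzel's renewal theorem [15, Theorem 1.1]. If the cycle length has mean $m$, has tail $g(n)=O(n^{-2})$ and equals $1$ with positive probability, then

$$r_n=\frac1m+\frac1{m^2}\sum_{k>n}g(k)+O(n^{-2}\ln n).$$

These conditions hold here, so

$$
m\,r_n=1+A/n+o(1/n).\tag{14}
$$

The next lemma adapts the correlation estimates of Refs. [15,16] to a weight that need not vanish at the wall.

**Lemma 4.** *For $w$ as above, and uniformly over functions $f$ with $|f|\le Cy$,*

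$$
\mu(wP^nf)=\mu(f)\Big[\mu(w)+\frac{A\,\mu(w)-A[w]}n\Big]+o(1/n).\tag{15}
$$

*Proof.* Put $w_i=\mu(wQ^{i-1}\alpha)$ for $i\ge1$ and $f_k=\nu(Q^kf)/m$ for $k\ge0$. Decomposing at the first and last regenerations gives

$$
\mu(wP^nf)=\mu(wQ^nf)+\sum_{i+k\le n}w_if_k\,m\,r_{n-i-k}.
$$

By Eqs. (9) and (13), $w_i=O(i^{-2})$ and $f_k=O(k^{-2})$, and their sums are $\mu(w)$ and $\mu(f)$. By Lemma 3, $\sum_{i>n}w_i=A[w]/n+o(1/n)$. Both $\mu(wQ^nf)$ and $\sum_{k\ge n}f_k=\mu(Q^nf)$ are bounded by $C\mu(yq_n^-)$. This is $o(1/n)$, again by Lemma 3.

The terms with $i,k\le n<i+k$ total $O(n^{-2}\ln n)$. Therefore

$$
\sum_{i+k\le n}w_if_k=\mu(w)\mu(f)-\mu(f)A[w]/n+o(1/n).
$$

It remains to add the contribution of $mr_{n-i-k}-1$. By Eq. (14) and dominated convergence, the terms with $i+k\le n/2$ give $\mu(w)\mu(f)A/n+o(1/n)$. The others give $O(n^{-2}\ln n)$, because $\sum_{i+k=l}|w_if_k|=O(l^{-2})$. ∎

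*Proof of Eq. (5).* Let $\Phi_t$ be the flow map. The law of $x_1(1)$, weighted by $\mathbf u_0$, has the following density with respect to $\mu$:

$$
\mathbf w(x)=|\Omega|\;\mathbb E\int_D\rho(\Phi_1^{-1}x,x')\,\big[\mathbf v(x',0)-\mathbf v(\Phi_1^{-1}x,0)\big]\,dx' .
$$

It is bounded, and $\mu(\mathbf w)=\langle\mathbf u_0\rangle=0$ by exchange of the tracers. As $x\to s\in W$, no-slip gives $\mathbf w(x)\to|\Omega|\int_D\rho(s,x')\bar{\mathbf v}(x')\,dx'$.

Write $t=n+t'$ with $0\le t'<1$, and let $\mathbf f(x)=\mathbb E\,\mathbf v(\Phi_{t'}x,t')$. Then $|\mathbf f|\le Cy$, and $\mu(\mathbf f)=U\mathbf e$ by volume preservation. Exchange symmetry and Eq. (15) yield

$$
\langle\mathbf u_0\cdot\mathbf u(t)\rangle=-2\,\mu(\mathbf w\cdot P^{n-1}\mathbf f)=\frac{2U\,A[\mathbf e\cdot\mathbf w]}t+o(1/t).
$$

The numerator equals $M(R_0)$. ∎

### Decoupling the two tracers

Let $Z=\sum_{k<n}\psi_k$, where $\psi_k$ is a bounded function of a tracer's path during $[k,k+1]$, invariant under translation by $L\mathbf e$. Let $Z_1,Z_2$ be its values for the two members of a pair. Define

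$$
h_k(x)=\mathbb E\Big[\sum_{k\le j<n}\psi_j\,\Big|\,x(k)=x\Big],\qquad d_k=\psi_k+h_{k+1}(x(k+1))-h_k(x(k)),
$$

and $\sigma_k(x)^2=\mathbb E[d_k^2\mid x(k)=x]$.

**Lemma 5.** *For every compact $K$, with $C$ independent of $K$, $n$ and $Z$,*

$$
|\langle Z_1Z_2\rangle|\le C\Big[\mu(|h_0|)^2+\sum_{k<n}\sup_K\sigma_k^2+\mu(\Omega\setminus K)\,\mathbb E_\mu Z^2\Big].\tag{16}
$$

*Proof.* For each tracer, $Z=h_0+\sum_kd_k$. The $d_k$ of both tracers are martingale differences with respect to their common history. Hence

$$\langle Z_1Z_2\rangle=\langle h_0(x_1)h_0(x_2)\rangle+\sum_k\langle d_{k,1}\,d_{k,2}\rangle .$$

The first term is at most $C\mu(|h_0|)^2$ in modulus.

Both tracers are moved by the same volume-preserving map, so an upper bound on their joint density holds for all time. For periodic realisations, their joint law on $\Omega\times\Omega$ therefore stays below $C\mu\otimes\mu$. In the other case of (A1), $d_{k,1}$ and $d_{k,2}$ are conditionally independent unless the tracers are within a fixed distance. The law restricted to such pairs is again below $C\mu\otimes\mu$. In both cases the Cauchy–Schwarz inequality gives

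$$
|\langle d_{k,1}d_{k,2}\rangle|\le C\mu(\sigma_k)^2\le2C\Big[\sup_K\sigma_k^2+\mu(\Omega\setminus K)\,\mu(\sigma_k^2)\Big].
$$

Finally, $\sum_k\mu(\sigma_k^2)\le\mathbb E_\mu Z^2$. ∎

### Relative pair dispersion

Let $S_n=\mathbf e\cdot(x(n)-x(0))-Un$. Then $\mathbf R(n)=(S_{n,2}-S_{n,1})\mathbf e+O(1)$. Velocities are bounded, so it suffices from now on to consider integer times.

*Proof of Eq. (6).* Under $\mu$ the axial steps $\xi_k=\mathbf e\cdot(x(k+1)-x(k))$ are stationary, with mean $U$. Apply Eq. (15) with $f(x)=\mathbb E_x\xi_0$ and $w(x)=\mathbb E_\mu[\xi_0\mid x(1)=x]$. Both are $O(y)$, so $A[w]=0$ and $\mathrm{Cov}(\xi_0,\xi_k)\sim AU^2/k$. Summation gives

$$
\mathbb E_\mu S_n^2\sim2AU^2\,n\ln n.\tag{17}
$$

For any start, $S_{\tau+n}-S_\tau$ has the law of $S_n$ under $\nu$, and

$$
|S_n-(S_{\tau+n}-S_\tau)|\le C\min(\tau,n).\tag{18}
$$

For a bounded initial density, Eq. (13) shows that the right side has mean square $O(n)$. The root-mean-square values of $S_n$ for two such densities thus differ by $O(\sqrt n)$. So Eq. (17) holds for each member of a pair.

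Now take $Z=S_n$ in Lemma 5, so that $h_k(x)=\mathbb E_xS_{n-k}$. By Eq. (18),

$$|h_k(x)-\nu(h_k)|\le C\,\mathbb E_x\min(\tau,n).$$

Since $\mu(h_0)=0$, this gives $\mu(|h_0|)=O(\ln n)$. It also bounds the oscillation of $h_k$ on $K'$, uniformly in $k$ and $n$, because $\sup_{K'}\mathbb E_x\tau<\infty$. Hence $\sigma_k\le C_K$ on $K$, and

$$
|\langle S_{n,1}S_{n,2}\rangle|\le C\big[\ln^2n+C_K^2\,n+\mu(\Omega\setminus K)\,n\ln n\big].
$$

As $K$ is arbitrary, this is $o(n\ln n)$. Equation (6) follows. ∎

### Ballistic separation

The regeneration times $\tau=\tau_1<\tau_2<\dots$ cut $[0,n]$ into pieces. Let $\Lambda$ be the length of the longest piece. Put $T_i=\tau_{i+1}-\tau_i$ and $Y_i=S_{\tau_{i+1}}-S_{\tau_i}$. The variables $\tau_1,T_1,T_2,\dots$ are independent. The pairs $(T_i,Y_i)$ are identically distributed, and those of a given parity are independent. Also $|Y_i|\le CT_i$, and $\mathbb EY_i=0$ by the first identity in Eq. (9).

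*Step 1: the longest piece.* Fix $\delta>0$, and call a cycle, or the initial interval $[0,\tau_1]$, *long* if its length exceeds $\delta n$. By Eq. (13), two long ones meet $[0,n]$ with probability $O(n^{-2})$. Up to this error we may count pieces in expectation.

The first piece exceeds $\zeta n$ with probability $(A_0+o(1))/\zeta n$, by Lemma 3 applied to the one-tracer density. Any later such piece starts at a regeneration at some time $k<(1-\zeta)n$. The probability of a regeneration at $k$ tends to $1/m$, and $g(\lfloor\zeta n\rfloor)\sim mA/(\zeta n)^2$. Therefore

$$
n\,\mathrm{Prob}\{\Lambda>\zeta n\}\to\frac{A_0}\zeta+\frac{A(1-\zeta)}{\zeta^2},\qquad0<\zeta<1.\tag{19}
$$

*Step 2: the longest piece accounts for the lag.* We show that for every $\varepsilon>0$,

$$
\mathrm{Prob}\{|S_n+U\Lambda|>\varepsilon n\}=o(1/n).\tag{20}
$$

Rosenthal's inequality [17] states that independent centred variables satisfy

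$$\mathbb E\Big|\sum X_i\Big|^{2p}\le C_p\Big[\sum\mathbb E|X_i|^{2p}+\Big(\sum\mathbb EX_i^2\Big)^p\Big],\qquad p\ge1 .$$

For $1\le\ell\le n$, let $Y_i'$ be $Y_i1_{\{T_i\le\ell\}}$ minus its mean, which is $O(1/\ell)$. Apply the inequalities of Rosenthal and Doob to odd and even $i$ separately. For $p\ge2$ this gives

$$
\mathrm{Prob}\Big\{\max_{j\le n}\Big|\sum_{i\le j}Y_i'\Big|>\lambda\Big\}\le C_p\,\frac{n\ell^{2p-2}+(n\ln n)^p}{\lambda^{2p}}.\tag{21}
$$

Take $p=2$ and $\ell=\delta n$. The complete cycles that are not long contribute at most $\varepsilon n/2$ to $|S_n|$, except with probability $C\delta^2/(\varepsilon^4n)+o(1/n)$. End pieces that do not belong to a long cycle contribute $O(\delta n)$.

Next choose $K$ so that steps starting outside $K$ are shorter than $\delta$. A time inside a long cycle is preceded or followed by $j=\lfloor\delta n/3\rfloor$ steps without regeneration. The expected number of such times up to $n$ spent in $K$ is therefore at most

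$$Cn\int_K(q_j^++q_j^-)\,d\mu=O(1/n).$$

By Markov's inequality, this number exceeds $\delta n$ with probability $O(n^{-2})$. Otherwise the tracer moves only $O(\delta n)$ during the long cycle, if there is one. The part of that cycle inside $[0,n]$ has length $\Lambda+O(\delta n)$, so it contributes $-U\Lambda+O(\delta n)$ to $S_n$. If there is no long cycle, then $\Lambda\le\delta n$. Letting $n\to\infty$ and then $\delta\to0$ proves Eq. (20).

*Step 3: the two tracers are rarely both trapped.* We show that

$$
\mathrm{Prob}\{\Lambda_1>\varepsilon n,\ \Lambda_2>\varepsilon n\}=o(1/n).\tag{22}
$$

Let $j=\lfloor\varepsilon n/4\rfloor$ and $F=1_{\{y<C_0/j\}}$. A piece longer than $\varepsilon n$ contains a multiple $k$ of $j$ with $j$ regeneration-free steps on each side. By the last estimate in Eq. (13), $F(x(k))=1$ there, except with probability $o(1/n)$. It therefore suffices to prove $\langle Z_1Z_2\rangle=o(1/n)$, where $Z$ is the sum of $F(x(k))$ over the multiples $0<k<n$ of $j$.

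This sum has $O(1)$ terms, so $\mu(|h_0|)$ and $\mathbb E_\mu Z^2$ are $O(1/n)$. By Lemma 5, it remains to show that $\sup_K\sigma_k=o(1/n)$ uniformly in $k$. This will follow if the oscillation of $P^lF$ on a compact $K'\supset B$ is $o(1/n)$, uniformly in $l\le n$.

Since $1/y$ changes at a bounded rate, $Q^kF$ vanishes on $K'$ for $k<cn$. By Eq. (13) it is then $O(n^{-2})$ on $K'$ for all $k$. Put

$$c_l=\nu(P^lF)=\sum_{k\ge0}r_{l-k}\,\nu(Q^kF),$$

with $r$ and $c$ equal to zero at negative indices. Uniformly in $l\le n$, we have $c_l=O(1/n)$. Because $r_i$ converges, we also have

$$
|c_l-c_{l-1}|\le Cn^{-2}\sum_{i\le n}|r_i-r_{i-1}|=o(1/n).
$$

Now $P^lF(x)=Q^lF(x)+\mathbb E_x\,c_{l-\tau}$, and by Eq. (9) the tail of $\tau$ is uniformly small for $x\in K'$. Hence $P^lF=c_l+o(1/n)$ on $K'$. This proves Eq. (22).

*Step 4: conclusion.* By Eqs. (20) and (22), outside an event of probability $o(1/n)$, at most one of $\Lambda_1,\Lambda_2$ exceeds $\varepsilon n$, and

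$$|\mathbf R(n)|=U\max(\Lambda_1,\Lambda_2)+O(\varepsilon n).$$

Letting $\varepsilon\to0$, Eq. (19) gives Eq. (7). The limit vanishes for $\zeta>1$ because $\Lambda\le n$.

For the moments we need a bound at smaller distances. Take $\ell=c\lambda$ in Eq. (21), with $c$ small and $C\sqrt n\le\lambda\le Cn$. One of $\tau_1,T_1,\dots,T_n$ exceeds $\ell$ with probability $O(n/\lambda^2)$. Otherwise the end pieces and the subtracted means contribute less than $\lambda/2$. Thus

$$
\mathrm{Prob}\{|S_n|>\lambda\}\le C_p\big[n/\lambda^2+(n\ln n/\lambda^2)^p\big],
$$

and this bound is trivial for other $\lambda$. Choosing $2p>\gamma$, the pairs with $|\mathbf R|\le\varepsilon n$ contribute at most $C\varepsilon^{\gamma-2}n^{\gamma-1}+O((n\ln n)^{\gamma/2})$ to $\langle|\mathbf R|^\gamma\rangle$. Since also $|\mathbf R|\le Cn$, we may integrate Eq. (7) against $\gamma\zeta^{\gamma-1}d\zeta$. This gives Eq. (8) and completes the proof of the theorem. ∎

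## Supplementary Information

### Supplementary Note 1: Flows that satisfy the assumptions

**Assumption (A3) is generic.** By Eq. (11), it survives $C^1$-small changes of $\mathbf b$. For density we use Peixoto's theorem [18]: Morse–Smale fields are open and dense on a compact orientable surface. For such a field, every orbit tends in each direction of time to a hyperbolic zero or a hyperbolic closed orbit, and there are no saddle connections. A further small perturbation makes $\nabla\!\cdot\mathbf b\ne0$ at each saddle, so (A3) holds at the saddles. Every other orbit tends to an attractor forwards or to a repeller backwards, and $J\to0$ in that direction.

Every smooth tangent field $\mathbf b$ is the wall shear of a divergence-free no-slip field. Indeed, with $\mathbf n$ the inward normal, take the curl of $\frac12y^2\,\mathbf b\times\mathbf n$, cut off away from the wall. Any flux can be added by a flow supported in the interior.

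**Assumptions (A1) and (A2) can be met with any smooth mean field.** Let $\bar\Phi_t$ be the flow of a smooth, periodic, divergence-free, no-slip field $\bar{\mathbf v}$ with $U>0$. Take a periodic Whitney cover of $D$ by balls $B_i$ with centres $o_i$ and $2B_i\subset D$. Colour it with finitely many colours, so that doubled balls of the same colour are disjoint. Give each colour its own slot in the unit time interval.

During its slot, stir $2B_i$ with the field $\nabla\times[\frac12\chi_i\,\boldsymbol\omega_i\times(x-o_i)]$. Here the cut-off $\chi_i$ is supported in $2B_i$ and equals one on $\frac32B_i$, where the field is the constant $\boldsymbol\omega_i$. Choose the $\boldsymbol\omega_i$ independently and uniformly in balls about zero. Take these balls so small that the total field has three bounded derivatives and no point of $B_i$ leaves $\frac32B_i$.

Let $\Psi_t$ be the resulting flow, and use an independent copy of $\bar\Phi_t\circ\Psi_t$ in each unit interval. Its velocity is $\bar{\mathbf v}$ plus a term linear in the $\boldsymbol\omega_i$, with a finite range of dependence. So (A1) holds.

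For $x\in B_i$, condition on all the vectors except $\boldsymbol\omega_i$. The final position is then a volume-preserving image of a uniform point in a ball. This gives the upper bound in (A2). With positive probability the neighbouring vectors are as small as we please. Hence $p_1$ dominates a continuous kernel $k\ge0$ that is positive near the graph of $\bar\Phi_1$.

Let $O$ be the set of points reachable from a given point under the iterates of $k$. It is open and contains $\bar\Phi_1(\overline O)$, where the closure is taken in $\Omega$. By volume preservation, the open set $O\setminus\bar\Phi_1(\overline O)$ has zero volume, so it is empty. Thus $O$ is also closed, and $O=\Omega$ by connectedness. The same argument applies to every iterate of $k$, which excludes a period. Any two points are therefore joined in every sufficiently large number of steps, locally uniformly. Compactness gives the lower bound in (A2).

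### Supplementary Note 2: Long-time dispersion near walls

**Literature review.** Prompted by Ref. [3], Dhariwal and Bragg [4] simulated infinitesimal separations in isotropic turbulence. They found exponential growth of the moments only after about 200 Kolmogorov times. Shnapp and Liberzon [5] conditioned the dispersion on the initial separation velocity, and Polanco *et al.* [6] examined the ballistic and shear-driven regimes in a turbulent channel.

The closest earlier result is that of Jones and Young [7]. They obtained a single-tracer variance proportional to $t\ln t$ in a steady chaotic pipe flow, from simulations and a near-wall argument. The related $t^{-3}$ tail of transit times is studied in Ref. [19]. MacKay [20] constructed a steady mixing flow with no-slip walls, and pointed out that such walls allow only algebraic mixing. The slow approach to a wall along a separatrix of a two-dimensional mixer is analysed in Ref. [11].

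For flows that are irregular in time, Refs. [8,10,12] give the $t^{3/2}$ law and the $t^{-1/2}$ wall layer. They concern mean flows without a net drift towards or away from the wall, for which (A3) fails. Ballistic tails and piecewise linear moment exponents are familiar from Lévy walks with a prescribed distribution of flight times [21]. Our Step 2 is an instance of the single-big-jump principle [22].

**What the present study adds.** The idea of wall trapping and the form $t\ln t$ for one tracer belong to these earlier works. To our knowledge, the following are new:

- the memory law (5);
- the pair laws (6)–(8), proved for two tracers in the same realisation of the flow;
- the amplitudes (4), which depend on the flow only through its mean;
- the proof that these exponents, rather than those of Refs. [8,10,12], govern three-dimensional renewing flows with a generic mean wall shear.
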